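\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Var}{Var}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}

\title[A short proof for the semirings of order three]
{A short proof that the semirings of order three generate a nonfinitely based variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{08B05, 16Y60}

\begin{document}

\begin{abstract}
Wang, Ju and Wang proved that the variety generated by all three-element
semirings has no identity basis in a bounded number of variables, and that
the same holds for the three-element additively idempotent semirings. We
give a short self-contained proof, based on the pigeonhole principle and one
induction on words. It needs no structure theory of small semirings, no
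semilinear sets and no probability. It applies unchanged to every order
$n\ge3$, and addition need not be commutative.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{semiring} is an algebra $(S,+,\cdot)$ with two associative
operations in which multiplication distributes over addition on both sides.
There are no constants, and addition need not be commutative. An
\emph{ai-semiring} is a semiring whose addition is commutative and
idempotent. Let $\V_n$ and $\A_n$ be the varieties generated by all
$n$-element semirings and by all $n$-element ai-semirings, respectively. We
give a new proof of the following theorem.

\begin{theorem}[Wang, Ju and Wang \cite{WJW}]\label{thm:three}
Neither $\A_3$ nor $\V_3$ has an identity basis whose identities involve a
bounded number of variables. In particular, both varieties are nonfinitely
based.
\end{theorem}

As in \cite{WJW}, we use three ai-semirings with commutative
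multiplication. In each of them $1$ is the multiplicative identity, and
$\infty$, when present, is absorbing for both operations.
\begin{itemize}
\item $D=\{0,1\}$, with $0\cdot0=0$. Addition is the maximum for the order
$0<1$.
\item $H=\{1,a,\infty\}$, with $a^2=\infty$. Addition is the maximum for
the order $1<a<\infty$.
\item $G=\{1,g,\infty\}$, with $g^2=1$. The sum of any two distinct
elements is $\infty$.
\end{itemize}
What we prove is the following statement.

\begin{theorem}\label{thm:main}
Let $R$ be a finite semiring, and let $\V$ be a subvariety of $\Var(R)$
containing $D$, $H$ and $G$. Then $\V$ has no identity basis whose
identities involve a bounded number of variables.
\end{theorem}

\begin{proof}[Theorem~\ref{thm:main} implies Theorem~\ref{thm:three}]
Let $n\ge3$, and let $R$ be the direct product of the finitely many
semirings on the set $\{1,\dots,n\}$. Then $\A_n\subseteq\V_n=\Var(R)$.
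Adjoining to an ai-semiring a new element absorbing for both operations
gives an ai-semiring, because each axiom has the same variables on both
sides. Hence $D$, $H$ and $G$ embed in $n$-element ai-semirings and belong
to $\A_n$. So Theorem~\ref{thm:main} applies to $\A_n$ and $\V_n$ for every
$n\ge3$.
\end{proof}

\subsection*{Previous results}
Shao and Ren \cite{SR} proved that $\A_2$ is finitely based. By work of
Zhao et al.\ \cite{ZRCSD} and of Jackson, Ren and Zhao \cite{JRZ}, exactly
one three-element ai-semiring, called $S_7$, is nonfinitely based. The study
of $\A_3$ was proposed in \cite{ZRCSD}. We know of two earlier approaches
that settle its finite basis problem.

The first is the proof of Theorem~\ref{thm:three} in \cite{WJW}. It
verifies a family of odd-cycle identities by a case analysis of
three-element ai-semirings, determines an equivalence class of polynomials,
and analyses the first step of a deduction. It then reaches $\V_3$ through a
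sixth-power lemma, a retraction and a band quotient. Yue and Shao \cite{YS4}
treated $\A_4$. Wang and Wang \cite{WW} treated $\A_n$ for $n\ge5$, and also
the corresponding varieties of semirings with commutative addition.

The second is due to Wang, Yin and Wang \cite{WYW} and to Yue and Shao
\cite{YS7}. They proved that every finite ai-semiring whose variety contains
$S_7$ is nonfinitely based, which covers $\A_n$ for all $n\ge3$. Both proofs
combine the semilinearity of Parikh images of regular languages with a
probabilistic construction of a set system, and both theorems are stated for
ai-semirings. When $R$ is an ai-semiring, Theorem~\ref{thm:main} follows
from \cite[Theorem~1.1]{YS7}, since $S_7$ is a quotient of the subsemiring
of $H\times G$ generated by $(1,1)$ and $(a,g)$. We do not reprove the
theorem on $S_7$.

\subsection*{What is new}
The contribution of this paper is the proof. As in \cite{WYW}, we look for a
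word $q$ and a set $U$ of words such that $q$ always has the same value as
some member of $U$, although no small subset of $U$ absorbs any word outside
it. In \cite{WYW} the members of $U$ are short, and in a small subset each
word \emph{contains} a letter that the others omit. We ask instead that each
word \emph{omit} a letter that the others contain. Such words can be made
from $q$ by local deletions, which the pigeonhole principle supplies.

As a result, one explicit induction (Lemma~\ref{lem:words}) replaces the
case analysis of \cite{WJW} and the semilinear and probabilistic arguments of
\cite{WYW,YS7}. Noncommutative addition is handled by choosing a minimal
idempotent (Lemma~\ref{lem:identity}), so $\A_3$ and $\V_3$ are treated
together and no transfer theorem is needed. The price is that our identities
are far longer than those of \cite{WJW}. To our knowledge, the conclusion for
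$\V_n$ with $n\ge4$ and unrestricted addition has not been stated before.

Several ideas have earlier sources. The three kinds of evaluation in
Lemma~\ref{lem:test} are those of \cite[Lemma~3.1]{WJW}, and part~(ii) of
that lemma is a complemented analogue of \cite[Lemma~3.1]{WYW}. The
reduction to $2^k$ squarefree monomials in Section~\ref{sec:proof} appears in
\cite[Lemma~3.2]{WYW}, and the congruence used there is a syntactic
congruence, as in \cite{Polak}. The recursion in Lemma~\ref{lem:words} is
modelled on the construction of unsatisfiable linear CNF formulas by
Porschen, Speckenmeyer and Zhao \cite{PSZ} and by Scheder \cite{Scheder}. No
result from any of these papers is assumed below.

\section{The identities}

A \emph{subword} of a word is a nonempty word obtained from it by deleting
letters, not necessarily consecutive ones.

\begin{lemma}\label{lem:words}
Let $S$ be a finite semigroup and let $m\ge1$. There are a word $q$ without
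repeated letters and a set $U$ of proper subwords of $q$ such that:
\begin{itemize}
\item[(a)] under every assignment of elements of $S$ to the letters, some
word of $U$ has the same value as $q$;
\item[(b)] if $W\subseteq U$ and $|W|\le m$, then each word of $W$ omits a
letter of $q$ that occurs in all the other words of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a product of $|S|+1$ distinct letters a \emph{block}. Under any
assignment, two nonempty prefixes $x_1\cdots x_i$ and $x_1\cdots x_j$ of a
block, with $i<j$, have the same value. Deleting $x_{i+1}\cdots x_j$ gives a
proper subword with the same value as the block. So for $m=1$ we take $q$ to
be a block and $U$ to be the set of its proper subwords.

Suppose that $q$ and $U=\{w_1,\dots,w_N\}$ work for $m$. Take blocks
$b_1,\dots,b_N$. For every tuple $\alpha=(\alpha_1,\dots,\alpha_N)$ in which
each $\alpha_i$ is a proper subword of $b_i$, take a copy $q^\alpha$ of $q$,
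with corresponding subwords $w_1^\alpha,\dots,w_N^\alpha$. Use pairwise
disjoint alphabets for all the blocks and copies. Put
\[
q'=b_1\cdots b_N\prod_\alpha q^\alpha,
\]
with the copies in any fixed order. Let $w_{i,\alpha}$ be obtained from $q'$
by replacing $b_i$ with $\alpha_i$ and $q^\alpha$ with $w_i^\alpha$, leaving
all the other factors intact. We show that $q'$ and the set $U'$ of all the
words $w_{i,\alpha}$ work for $m+1$.

(a) Given an assignment, choose $\alpha$ so that $\alpha_i$ has the same
value as $b_i$ for every $i$. By induction, $w_i^\alpha$ has the same value
as $q^\alpha$ for some $i$. Then $w_{i,\alpha}$ has the same value as $q'$.

(b) Let $W\subseteq U'$ with $|W|\le m+1$, and let $w_{i,\alpha}\in W$. If
all the words of $W$ have second index $\alpha$, then those other than
$w_{i,\alpha}$ contain the whole of $b_i$, and any letter of $b_i$ missing
from $\alpha_i$ will do. Otherwise at most $m$ words of $W$ have second
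index $\alpha$. By induction, some letter of $q^\alpha$ is missing from
$w_{i,\alpha}$ and occurs in the rest of these words. It occurs in the
remaining words of $W$ as well, since they contain the whole of $q^\alpha$.
\end{proof}

If $S$ is the multiplicative semigroup of an ai-semiring, then (a) gives at
once the identity $u+q\approx u$, where $u$ is the sum of the words of $U$.
The next lemma is the substitute for arbitrary addition. For a positive
integer $p$, we write $pf$ for the sum of $p$ copies of $f$.

\begin{lemma}\label{lem:identity}
Let $R$ be a finite semiring, and let $q$ and $U$ be as in
Lemma~\ref{lem:words} for $S=(R,\cdot)$. There are an integer $p\ge1$ and a
sum $e$ of words of $U$, with repetitions allowed, such that $R$ satisfies
\begin{equation}\label{eq:id}
p(e+q+e)\approx e.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the set of letters of $q$. The words of $U$ define functions
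$R^X\to R$, which generate a finite semigroup $F$ under pointwise addition.
Choose $p$ so that $pf$ is idempotent for every $f\in F$. The idempotents of
$F$ are partially ordered by putting $f\le e$ when $e+f=f+e=f$. Let $e$ be a
minimal one, written as a sum of words of $U$. For each $w\in U$, the
idempotent $p(e+w+e)$ lies below $e$, so it equals $e$. By (a), at each point
of $R^X$ the function $q$ agrees with some $w\in U$. Hence $p(e+q+e)=e$ at
every point.
\end{proof}

\section{Three evaluations}

From now on letters commute. A \emph{monomial} is a nonempty commutative
word. It is \emph{squarefree} if no letter is repeated, and we then identify
it with its set of letters. A \emph{polynomial} is a finite nonempty set of
monomials, also written as their sum. For a monomial $v$ and a polynomial
$s$, write $v\preceq s$ if the identity $s+v\approx s$ holds in $D$, $H$ and
$G$. This relation is preserved by substituting monomials for letters and by
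multiplying both sides by a monomial.

\begin{lemma}\label{lem:test}
Let $v\preceq w_1+\dots+w_\ell$, where the monomials $w_i$ are squarefree.
\begin{itemize}
\item[(i)] The monomial $v$ is squarefree.
\item[(ii)] If each $w_i$ omits a letter $z_i$ that occurs in every $w_j$
with $j\ne i$, then $v$ is one of $w_1,\dots,w_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $x$ is repeated in $v$. In $H$, assign $a$ to $x$ and $1$ to
all other letters. Then $v$ has value $\infty$, while every $w_i$ has value
at most $a$. This is a contradiction.

(ii) In $D$, assign $1$ to the letters of $v$ and $0$ to all other letters.
Some $w_i$ must have value $1$, so we may assume that $w_1\subseteq v$.
Suppose that there is a letter $x\in v\setminus w_1$, and put
\[
T=\{x\}\cup\{z_i: x\in w_i\}.
\]
Each $w_i$ omits exactly one letter of $T$, namely $z_i$ if $x\in w_i$, and
$x$ otherwise. In particular $T\subseteq w_1\cup\{x\}\subseteq v$. In $G$,
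assign $g$ to the letters of $T$ and $1$ to all other letters. Every $w_i$
has value $g^{|T|-1}$, and so does their sum. By (i), $v$ has the different
value $g^{|T|}$. Adding $v$ therefore changes the sum to $\infty$, a
contradiction. Hence $v=w_1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $k\ge1$. Take $q$ and $U$ from Lemma~\ref{lem:words} with $S=(R,\cdot)$
and $m=2^k$. By Lemma~\ref{lem:identity}, $\V$ satisfies \eqref{eq:id}. We
construct a semiring $B$ that fails \eqref{eq:id} but satisfies every identity
of $\V$ in at most $k$ variables. Since $k$ is arbitrary, this proves the
theorem.

Regard $q$ and the words of $U$ as squarefree monomials, and note that
$q\notin U$. Let $P$ be the ai-semiring of all polynomials, with union as
addition and elementwise multiplication. For $A,A'\in P$, put $A\sim A'$ if
\[
hA\subseteq U\iff hA'\subseteq U
\]
for every $h$ that is a monomial or the empty word. This is a congruence.
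Indeed, $h(A\cup C)\subseteq U$ means that $hA\subseteq U$ and
$hC\subseteq U$, while $h(AC)\subseteq U$ means that $(hc)A\subseteq U$ for
all $c\in C$. Let $B=P/{\sim}$.

\medskip
\noindent\emph{The identity \eqref{eq:id} fails in $B$.}
Assign to each letter $x$ the polynomial $\{x\}$. The right side of
\eqref{eq:id} becomes a subset of $U$, and the left side becomes a set
containing $q$. Taking $h$ empty shows that these two sets are not congruent.

\medskip
\noindent\emph{Every identity $s\approx t$ of $\V$ in variables
$y_1,\dots,y_k$ holds in $B$.}
The identity holds in $D$, $H$ and $G$. These three algebras and $P$ are
ai-semirings with commutative multiplication, so we may expand $s$ and $t$
as polynomials. Let $\mathbf A=(A_1,\dots,A_k)\in P^k$, and suppose that
$h\,s(\mathbf A)\subseteq U$. By the symmetry between $s$ and $t$, it
suffices to show that $h\,v(\mathbf A)\subseteq U$ for each monomial $v$ of
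$t$. Note that $v\preceq s$.

For every tuple of monomials $\mathbf c\in A_1\times\dots\times A_k$ we have
\begin{equation}\label{eq:inU}
h\,s(\mathbf c)\subseteq h\,s(\mathbf A)\subseteq U.
\end{equation}
The members of $U$ are squarefree and the entries of $\mathbf c$ are nonempty
words, so every monomial of $s$ is squarefree. Thus $s$ has at most $2^k=m$
monomials, and $v$ is squarefree by Lemma~\ref{lem:test}(i).

Since no variable is repeated in $v$, each element of $h\,v(\mathbf A)$ has
the form $h\,v(\mathbf c)$ for some
$\mathbf c\in A_1\times\dots\times A_k$. From $v\preceq s$ we get
\[
h\,v(\mathbf c)\preceq h\,s(\mathbf c).
\]
By \eqref{eq:inU}, the right side consists of at most $m$ members of $U$. By
Lemma~\ref{lem:words}(b), they satisfy the hypothesis of
Lemma~\ref{lem:test}(ii). So $h\,v(\mathbf c)$ is one of them, and it belongs
to $U$, as required. \qed

\end{document}
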